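\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{oldthm}{Theorem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\epsilon}
\newcommand{\Sw}{\underline{S}}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\title{Strength and Localization in Fibre Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the local load sharing model of fracture, $N$ fibres with independent
thresholds of distribution $F$ occupy a $d$-dimensional torus. Each cluster of
broken fibres passes its load equally to its perimeter, and the most overloaded
fibre breaks next. For $d=1$ and uniform thresholds, the strength per fibre
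tends to zero as $N\to\infty$. We prove that for every $d\ge2$ it stays bounded
away from zero. We also locate exactly the localization transition seen in
simulations. Let $a$ be the least possible threshold, and let $\sigma_*$ be the
supremum of $x(1-F(x))$ subject to $F(x)\ge p_c$, where $p_c$ is the critical
probability of site percolation. If $a>\sigma_*$ then the number of cracks is
tight and the strength tends to $a$. If $a<\sigma_*$ then there are order $N$
cracks and the strength stays away from $a$. For a class of distributions
including the uniform and Weibull laws, the strength approaches its mean-field
value faster than any power of $d$. In contrast, under the least favourable
breaking order it is asymptotic to $(\lambda/\log N)^{1/d}$, with $\lambda$
explicit.

\medskip\noindent
{\bf Key words:} fibre bundle, local load sharing, size effect, invasion
percolation, nucleation
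\end{abstract}

\section{Introduction}

The {\bf local load sharing fibre bundle} has one fibre at each site of the
torus $\T=(\Z/L\Z)^d$. Write $N=L^d$. Fibre $z$ has a {\bf threshold} $t_z$. The
thresholds are independent, with a common continuous distribution function $F$
that has $F(0)=0$ and finite mean.

The {\bf perimeter} $\partial H$ of a set $H$ consists of the sites outside $H$
with a neighbour in $H$, and we put $r(H):=|H|/|\partial H|$. If $B$ is the set
of broken fibres, its connected components are called {\bf holes}. Under an
applied load $\sigma$ per fibre, an intact fibre $z$ carries $\sigma K(z,B)$,
where
$$K(z,B):=1+\sum_{\text{holes }H:\ z\in\partial H} r(H).$$
Thus each hole shares its load equally among the fibres of its perimeter.

If the fibres are broken in the order $z_1,\dots,z_N$, then the applied load
needed at step $k$ is
$$\ell_k:=t_{z_k}\big/K\big(z_k,\{z_1,\dots,z_{k-1}\}\big).$$
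In the {\bf quasi-static ordering}, each $z_k$ in turn is chosen to minimize
$\ell_k$. (Almost surely there are no ties.) This ordering is understood unless
we say otherwise. Our subject is the {\bf strength}
$$S:=\max_k \ell_k,$$
the least applied load under which the process runs to completion. A fibre is a
{\bf seed} if none of its neighbours breaks before it. We write $\nu$ for the
number of seeds, that is, the number of cracks ever started.

The model was introduced for $d=1$ by Harlow and Phoenix \cite{HP}, and the form
above is that of Sinha, Kjellstadli and Hansen \cite{SKH}. See \cite{HHP,PHC}
for surveys. The classical point of comparison is the mean-field model.

\begin{oldthm}[equal load sharing, \cite{Dan}]
If $K(z,B)$ is replaced by $N/(N-|B|)$, then the strength converges in
probability as $N\to\infty$ to
$$\sigma_D:=\sup_{x\ge0} g(x),\qquad\text{where}\quad g(x):=x\big(1-F(x)\big).$$
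\end{oldthm}

Local load sharing in $d=1$ behaves quite differently. A rare run of weak fibres
starts a crack that cannot be stopped, and for uniform thresholds on $[0,1]$ the
strength decays like $1/\log N$; see \cite{KHH,Smith}. Failure from rare defects
is also reported or predicted for other local models in two dimensions
\cite{HM,SZS}. Yet the simulations of the present model in \cite{SKH}, for
$2\le d\le5$, come close to equal load sharing. They also show a transition, as
the lower end of the threshold distribution is raised, to a {\em localized}
phase in which a single hole grows by invasion percolation. Two questions
result: does the strength vanish in the limit when $d\ge2$, and where is the
transition? Our main theorem answers both.

From now on $d\ge2$. Let $p_c\in(0,1)$ be the critical probability of site
percolation on $\Z^d$, and define
$$a:=\inf\{x:F(x)>0\},\qquad \sigma_*:=\sup\{g(x):F(x)\ge p_c\}.$$
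Clearly $S\ge a$. We write {\bf whp} to mean with probability tending to $1$ as
$L\to\infty$, for fixed $d$ and $F$.

\begin{thm}[localization transition]\label{main}
Let $d\ge2$.
\begin{enumerate}
\item If $a<\sigma_*$ then there exists $c>0$ such that whp
$$\nu\ge cN\quad\text{and}\quad S\ge a+c.$$
\item If $a>\sigma_*$ then $S\to a$ in probability. Moreover there exists
$\alpha\in(0,1]$ such that, for all integers $j\ge0$ and reals $u\ge0$,
$$\PP(\nu>j)\to(1-\alpha)^j\quad\text{and}\quad
\PP\big(NF(S)>u\big)\to e^{-\alpha u}.$$
\end{enumerate}
\end{thm}

The constant $\alpha$ is identified in \eqref{alpha} below. Since $\sigma_*>0$,
part (i) applies whenever arbitrarily weak fibres are present.

\begin{cor}[positive strength]\label{positive}
For every $d\ge2$ and every $F$ there exists $c>0$ such that $S\ge c$ whp.
\end{cor}

For the two families simulated in \cite{SKH}, the critical point has a closed
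form.

\begin{cor}[critical points]\label{points}
For thresholds uniform on $[a,1]$, and for $F(x)=1-e^{-(x-a)}$ on $[a,\infty)$,
define respectively
$$a_c:=\frac{1-p_c}{2-p_c}\qquad\text{and}\qquad
a_c:=\frac{1-p_c}{p_c}\log\frac1{1-p_c}.$$
Then Theorem \ref{main}(i) applies if $a<a_c$, and Theorem \ref{main}(ii)
applies if $a>a_c$.
\end{cor}

\begin{proof}
Put $p=F(x)\in(0,1)$. Then $g(x)-a$ has the same sign as $(1-p)/(2-p)-a$ in the
first case, and as $-p^{-1}(1-p)\log(1-p)-a$ in the second. Both expressions
decrease in $p$, and the supremum defining $\sigma_*$ is attained.
\end{proof}

For $d=2$, the numerical estimate $p_c\approx0.5927$ gives $a_c\approx0.289$ and
$a_c\approx0.617$. This agrees with \cite{SKH}, where the second family is found
to be localized at $a=0.7$ but not at $a=0$.

Our other two results assume that, for some $\rho>0$,
\begin{equation}\label{poly}
\liminf_{x\downarrow0}x^{-\rho}F(x)>0.
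\end{equation}
This covers the uniform law on $[0,1]$ and the Weibull laws.

\begin{thm}[high dimensions]\label{high}
Assume \eqref{poly}. There exist $c>0$ and $d_0$, depending only on $F$, such
that for each $d\ge d_0$, whp
$$|S-\sigma_D|\le\exp\big[-c\,d^{1/(1+\rho)}\big].$$
\end{thm}

The function $K$ is not monotone in $B$, so the order of breaking matters. Let
$\Sw$ be the minimum of $\max_k\ell_k$ over all $N!$ orderings. This is the
least load under which the bundle {\em can} fail, if any overloaded fibre may
break next. Here rare defects do decide the outcome.

\begin{thm}[worst ordering]\label{worst}
Assume \eqref{poly}, and that all moments of $F$ are finite. Then
$\Sw^{\,d}\log N\to\lambda$ in probability, where
$$\lambda:=\frac{(2d)^d}{(d-1)!}\int_0^\infty x^{d-1}\log\frac1{F(x)}\,dx.$$
\end{thm}

For example, if $d=2$ and the thresholds are uniform on $[0,1]$, then
$\Sw\sim2/\sqrt{\log N}$, while $S$ stays bounded away from $0$.

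\subsubsection*{Remarks}

We know of no earlier rigorous asymptotic result for this model in $d\ge2$. The
closest work is numerical. Besides \cite{SKH}, the localization transition is
studied in \cite{SRH}. In \cite{K1} the load curve of the localized phase is
related to the site percolation threshold, and \cite{K2} examines how holes
shield weak fibres. For equal load sharing with uniform thresholds on $[a,1]$
the critical cutoff is $1/2$ (see \cite{PH}), which is the limit of our $a_c$ as
$d\to\infty$.

In \cite{SKH} the area between the local and equal load sharing curves is fitted
to a power of $d$. Theorem \ref{high} concerns the peak load rather than this
area, and shows that the peak converges faster than any power.

Theorem \ref{worst} suggests why Corollary \ref{positive} is hard to decide by
simulation. The expression $2/\sqrt{\log N}$ falls below $\sigma_D=1/4$ only
when $N$ exceeds $10^{27}$.

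We do not treat the case $a=\sigma_*$, and we do not prove that $S$ converges
when $a<\sigma_*$.

\subsubsection*{Outline of Proofs}

A hole $H$ advances at its weakest perimeter fibre. If this has threshold $x$,
the load needed is $x|\partial H|/(|H|+|\partial H|)$. For the infinite
percolation cluster at density $p=F(x)$, the perimeter makes up a fraction $1-p$
of cluster and perimeter together, so this load is $g(x)$. A large invading hole
should pass through all densities from $p_c$ to $1$, and so should need load
$\sigma_*$ to finish. New seeds appear as soon as the load exceeds $a$. Theorem
\ref{main} expresses the competition between these two numbers.

The difficulty in part (i) is that a compact hole can carry a far larger load to
its perimeter, and so break strong fibres early. We show that when seeds are
sparse, few strong fibres are lost in this way. The proof is a downward
induction over finitely many densities. For part (ii), we show that each of the
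first few seeds has a positive chance of invading the whole torus at loads below
$a$. As in Chayes, Chayes and Newman \cite{CCN}, we use the fact that the
thresholds are independent when listed in the order in which they are
discovered.

In high dimensions almost every site touches the giant cluster, even at a small
density. Theorem \ref{high} follows from this, together with a deterministic
bound on the number of mergers of large holes.

The worst ordering keeps a hole as compact as possible, by growing it through
$\ell^1$ balls. Such ``tight cluster'' growth is a familiar approximation for
composites (see \cite{HM}). To prove Theorem \ref{worst} we show that no other
mechanism does better on the exponential scale. The scheme comes from bootstrap
percolation: we stop at the first hole of a given size, as in Aizenman and
Lebowitz \cite{AL}, and obtain the constant as an integral along the growth, as
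in Holroyd \cite{Hol}.

\subsubsection*{Notation}

Write $\ol H:=H\cup\partial H$, so that $1+r(H)=|\ol H|/|\partial H|$. In any
ordering, a fibre $z$ is {\bf simple} if it is adjacent to exactly one hole just
before it breaks, and we then call this hole $H(z)$. It is a {\bf junction} if
it is adjacent to more than one. Every hole contains a seed, and holes present
at any two times are nested or disjoint. A seed raises the number of holes by
one and a junction lowers it, so there are at most as many junctions as seeds.

In the quasi-static ordering, every fibre intact just before step $k$ has
threshold at least $\ell_k$. If $H$ is a hole at that time, then
\begin{equation}\label{least}
t_w\ge\ell_k\big(1+r(H)\big)\qquad\text{for all }w\in\partial H.
\end{equation}
In particular, a simple fibre $z$ has the least threshold in $\partial H(z)$.

A site $z$ is {\bf $p$-open} if $F(t_z)\le p$, and {\bf $p$-closed} otherwise.
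If $F(x)=p$ then, almost surely, $z$ is $p$-open exactly when $t_z\le x$. For a
connected $p$-open set $G$ and any set $H$,
\begin{equation}\label{absorb}
\text{if $\partial H$ is $p$-closed and $H\cap\ol G\ne\emptyset$, then
$G\subseteq H$.}
\end{equation}
Indeed, $G$ meets $\ol H$ but not $\partial H$.

Let $\theta(p)$ be the probability that the origin lies in an infinite $p$-open
cluster of $\Z^d$. We use two standard results on site percolation.
\begin{itemize}
\item[(P1)] If $p<p_c$, the size of the $p$-open cluster of the origin has an
exponential tail (see \cite{AV}).
\item[(P2)] Let $p>p_c$ and $\eps>0$. With probability tending to $1$ as
$n\to\infty$, a cube of side $n$ contains a connected $p$-open set that has at
least $(\theta(p)-\eps)n^d$ sites, joins each pair of opposite faces, and
contains every connected $p$-open subset of the cube of diameter at least
$\eps n$ (see \cite{PP}, which builds on \cite{GM}).
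\end{itemize}
By Chebyshev's inequality, the proportion of sites of $\T$ at which a given
local event occurs converges in probability to the probability of that event in
$\Z^d$. We use this without further comment.

Finally, if $\xi_1,\xi_2,\dots$ are i.i.d., non-negative and integrable, then
\begin{equation}\label{gc}
\sup_{x\ge0}\ x\,\Big|\frac{\#\{i\le n:\xi_i\ge x\}}{n}-\PP(\xi_1\ge x)\Big|
\to0\qquad\text{a.s.}
\end{equation}
For $x\le X$ this is the Glivenko--Cantelli theorem. For $x>X$ use
$x{\bf 1}[\xi\ge x]\le\xi{\bf 1}[\xi\ge X]$, and take $X$ large.

\section{Diffuse Phase}

Theorem \ref{main}(i) rests on the following fact: with few seeds, the load must
climb almost to $\sigma_*$.

\begin{prop}[hardening]\label{harden}
Let $p_c<F(x)<1$ and $\eps>0$. For all sufficiently small $q>0$, the following
holds whp. If $\nu\le qN$, then there is a step $k$ with $\ell_k\ge g(x)-\eps$,
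before which at most $\eps N$ fibres of threshold greater than $x$ have broken.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}(i)]
By continuity of $F$ we may choose $x$ with $p_c<F(x)<1$ and $g(x)>a$. Fix
$b\in(a,g(x))$. Call a fibre {\em sheltered} if its threshold is less than $b$
and those of all its neighbours exceed $x$. This has probability
$\beta:=F(b)(1-F(x))^{2d}>0$. Apply Proposition \ref{harden} with
$\eps<\min\{g(x)-b,\ \beta/(8d)\}$ and $q<\beta/2$.

Suppose that $\nu\le qN$, and that $k$ is a step as in the proposition. Since
$\ell_k>b$, all sheltered fibres have broken before step $k$. At most $2d\eps N$
of them have a broken neighbour at that time, and the rest are seeds. This gives
$\nu\ge(\beta-2d\eps-o(1))N>qN$, a contradiction. Hence $\nu>qN$ whp.

Every seed has threshold at most $S$. Choose $c\in(0,q)$ with $F(a+c)<q$. Then
whp fewer than $qN$ thresholds lie below $a+c$, and so $S\ge a+c$.
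\end{proof}

To prove the proposition we need two lemmas about percolation. Let $G_p$ be the
largest $p$-open cluster of $\T$.

\begin{lemma}[giant cluster]\label{giant}
Let $p_c<p\le p'\le1$.
\begin{enumerate}
\item For each $\eta>0$ and all sufficiently large $M$, whp at most $\eta N$
sites lie in $p$-open clusters of size greater than $M$ other than $G_p$.
\item In probability, $|G_p|/N\to\theta(p)$ and
$|\partial G_p|/N\to(1-p)\theta(p)/p$.
\item Whp $G_p\subseteq G_{p'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (P2), $|G_p|\ge(\theta(p)-o(1))N$ whp. The limiting proportion of sites in
clusters of size greater than $M$ decreases to $\theta(p)$ as $M\to\infty$. This
gives (i) and the first limit in (ii). By (i), $\partial G_p$ differs by at most
$2d\eta N$ sites from the set of $p$-closed sites adjacent to a cluster of size
greater than $M$. So $|\partial G_p|/N$ converges to the probability that the
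origin is closed and adjacent to an infinite open cluster of
$\Z^d\setminus\{0\}$. These two events are independent, and the second has
probability $\theta(p)/p$. Finally, (iii) follows by applying (i) at $p'$ with
$\eta<\theta(p)$.
\end{proof}

\begin{lemma}[sprinkling]\label{sprinkle}
For each $p_0\in(p_c,1)$ there exist $p_0<p_1<\dots<p_m=1$ with the following
property. For $i<m$, let $X_i$ be the set of $p_{i+1}$-open sites of $\T$
outside $G_{p_i}$. Then for each $\eta>0$ there exists $M$ such that whp at most
$\eta N$ sites lie in components of $X_i$ of size greater than $M$.
\end{lemma}

\begin{proof}
We first work in $\Z^d$. We claim that each $p\in(p_c,1]$ has a neighbourhood
$[p^-,p^+]$ in $(p_c,1]$ such that, almost surely,
\begin{equation}\label{meets}
\text{every infinite $p^+$-open path meets an infinite $p^-$-open cluster.}
\end{equation}
(Paths are self-avoiding.) Call $u\in\Z^d$ {\em good} if the cube
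$nu+\{-n,\dots,2n-1\}^d$ satisfies the event in (P2) with $\eps=1/10$, and
contains no site that is $p^+$-open and $p^-$-closed. Otherwise $u$ is
{\em bad}. The range of dependence of these events does not depend on $n$. By
choosing $n$ and then $p^\pm$, we can make the probability of being bad as small
as we wish.

The sets supplied by (P2) for two adjacent good sites intersect. Also, if $u$ is
good, then an infinite $p^+$-open path visiting $nu+\{0,\dots,n-1\}^d$ meets the
set for $u$. It therefore suffices to show that every infinite path
$u_0,u_1,\dots$ in $\Z^d$ meets an infinite good cluster.

Say that $A$ {\em encloses} $u$ if every infinite path from $u$ meets $A$, and
call two sites $*$-adjacent if they are at $\ell^\infty$ distance $1$. For
finite $A$ we use two facts from \cite{Tim}. If $A$ is connected, then the sites
adjacent to $A$ and not enclosed by it form a $*$-connected set. If $A$ is
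$*$-connected, then the sites $*$-adjacent to $A$ and not enclosed by it form a
connected set. By a Peierls count, almost surely all bad $*$-clusters are
finite, and only finitely many of them enclose any given site.

Suppose $u_0,u_1,\dots$ meets no infinite good cluster. By the first fact, some
bad $*$-cluster encloses $u_0$. Let $u_j$ be the last site of the path that lies
in such a $*$-cluster, say $D$. Then $u_{j+1}$ is good and is not enclosed by
$D$. By the second fact, its good cluster encloses $D$, and hence $u_0$. This
good cluster is finite, so it is enclosed by a bad $*$-cluster. The latter
encloses $u_0$ and is visited after $u_j$, a contradiction. This proves
\eqref{meets}.

By compactness, choose the $p_i$ so that each $[p_i,p_{i+1}]$ lies in one of the
intervals $[p^-,p^+]$. Fix $i$ and $\eta$. Let $X^{(n)}$ be the set of
$p_{i+1}$-open sites that lie in no $p_i$-open cluster of size greater than $n$.
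By \eqref{meets} there exists $M$ such that, for all $n$, the origin of $\Z^d$
lies in a component of $X^{(n)}$ of size greater than $M$ with probability at
most $\eta/3$. This is a local event. In $\T$, a site in a component of $X_i$ of
size greater than $M$ either satisfies this local event, or is within distance
$M$ of a $p_i$-open cluster of size greater than $n$ other than $G_{p_i}$. For
large $n$, Lemma \ref{giant}(i) shows that whp there are at most $\eta N/3$
sites of the second kind.
\end{proof}

\begin{proof}[Proof of Proposition \ref{harden}]
Let $p_0=F(x)$ and $G=G_{p_0}$, and take $p_1,\dots,p_m$ from Lemma
\ref{sprinkle}. We may assume that $G\subseteq G_{p_i}$ for all $i$. Let $k$ be
the first step at which a simple $p_0$-closed fibre $z$ breaks with
$H(z)\supseteq G$, and put $k=N+1$ if there is none. Let $Z_i$ be the set of
$p_i$-closed fibres broken before step $k$. We claim that, for each $i$ and each
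$\eta>0$, there exists $q>0$ such that whp
\begin{equation}\label{few}
\nu\le qN\quad\text{implies}\quad|Z_i|\le\eta N.
\end{equation}

We use downward induction, starting from $Z_m=\emptyset$. Let $i<m$, and let
$z\in Z_i$ be simple. By \eqref{least}, $\partial H(z)$ is $p_i$-closed. By the
definition of $k$, the hole $H(z)$ does not contain $G$, so it does not contain
$G_{p_i}$. By \eqref{absorb} it is therefore disjoint from $G_{p_i}$. Follow a
path from $z$ through $H(z)$ to a seed, stopping at the first site after $z$
that is a seed or lies in $Z_{i+1}$. All the intermediate sites lie in $X_i$.
Hence, for any $M$, either $z$ is within distance $M+1$ of a seed or a site of
$Z_{i+1}$, or $z$ is adjacent to a component of $X_i$ of size greater than $M$.
By Lemma \ref{sprinkle}, choose $M$ so that whp the second alternative holds for
at most $\eta N/2$ sites. At most $2\nu$ fibres are not simple, so
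$$|Z_i|\le2\nu+(2M+3)^d\big(\nu+|Z_{i+1}|\big)+\eta N/2.$$
Now \eqref{few} for $i$ follows from \eqref{few} for $i+1$, applied with a
smaller $\eta$.

Suppose that $\nu\le qN$, with $q$ small. Then $|Z_0|\le\eps N$. Also $k\le N$,
since otherwise $Z_0$ would contain all of the $(1-p_0+o(1))N$ fibres that are
$p_0$-closed. Let $H=H(z_k)$. Then
$\partial H\supseteq\partial G\setminus Z_0$. Since $H$ is connected, each site
of $H\setminus G$ lies in $Z_0$, or in a $p_0$-open cluster other than $G$ that
is adjacent to $Z_0$. With $\eta$ and $M$ as in Lemma \ref{giant}(i), we obtain
$$|\partial H|\ge|\partial G|-|Z_0|,\qquad
|H|\le|G|+(1+2dM)|Z_0|+\eta N.$$
By Lemma \ref{giant}(ii), $|\partial G|/|\ol G|\to1-p_0$. Taking first $\eta$
and then $q$ small enough, we conclude that
$$\ell_k=t_{z_k}\frac{|\partial H|}{|H|+|\partial H|}\ge x(1-p_0)-\eps
=g(x)-\eps.\qedhere$$
\end{proof}

\section{Localized Phase}

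Throughout this section $a>\sigma_*$. The {\bf invasion} from a site $v$ is the
sequence in which $I_1=\{v\}$, and $I_{k+1}$ is $I_k$ together with the site of
least threshold in $\partial I_k$. It does not depend on $t_v$. The load needed
to advance an isolated hole $H$ is
$$\ell(H):=\frac{|\partial H|}{|\ol H|}\,\min_{w\in\partial H}t_w.$$
For the invasion from the origin of $\Z^d$, define
\begin{equation}\label{alpha}
\alpha:=\PP\big(\ell(I_k)<a\text{ for all }k\big).
\end{equation}

\begin{prop}[runaway]\label{runaway}
If $a>\sigma_*$ then $\alpha>0$.
\end{prop}

We begin by fixing some constants. Let $x_c$ be the largest solution of
$F(x)=p_c$. For $y\le x\le x_c$ we have $g(x)\le\sigma_*+x_c(p_c-F(y))$. We can
therefore choose $y,\delta,\eps>0$ such that
$$\delta<F(y)<p_c\qquad\text{and}\qquad
\sup_{x\ge y}g(x)\le(1-\delta)(a-3\eps).$$
Call a site {\bf weak} if its threshold is less than $y$. The next lemma is
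deterministic. It allows the invasion to be disturbed on an exceptional set $E$.

\begin{lemma}[load estimate]\label{load}
Let $E$ be finite, and let $H_1\subset\dots\subset H_k=H$ be connected sets with
$\emptyset\ne H_1\subseteq E$ and $\partial H\neq\emptyset$. Suppose each
$H_{i+1}$ is obtained from $H_i$ by adding either a subset of $E$, or the site
of least threshold in $\partial H_i$. Let $\Gamma$ be the largest size of a
connected set of weak sites that avoids $E$ and meets $\partial H$. Then
$$|\ol H|\,\ell(H)\le\sup_{x\ge y}\,x\,\#\{w\in\partial H:t_w\ge x\}
+y|E\cap\partial H|+y\big(|\partial E|+2d\big)\Gamma.$$
\end{lemma}

\begin{proof}
If the least threshold in $\partial H$ is at least $y$, take $x$ equal to it.
Otherwise the left side is at most $y|\partial H|$, and we take $x=y$. It then
suffices to show that $\partial H\setminus E$ has at most
$(|\partial E|+2d)\Gamma$ weak sites.

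Let $z$ be the last site added that is neither weak nor in $E$, and let $H'$ be
the set to which it was added. (If there is none, take $z\in H_1$ and
$H'=\emptyset$.) No site of $\partial H'$ is weak, while all sites of $H$
outside $H'\cup E\cup\{z\}$ are weak. From a weak site
$w\in\partial H\setminus E$, follow a path in $H$ towards $z$ until it first
enters $H'\cup E\cup\{z\}$. It enters from a weak site, so it does not enter
$H'$. Thus $w$ is joined by weak sites outside $E$ to a site of $\partial E$ or
a neighbour of $z$. The bound follows.
\end{proof}

Two events will control the right side. For a sequence $\xi_1,\xi_2,\dots$, let
${\cal A}(n_0)$ be the event that
$$x\,\#\{i\le n:\xi_i\ge x\}\le(a-2\eps)n\qquad
\text{for all $x\ge y$ and $n\ge n_0$.}$$
For a site $v$ and a set $V$, let ${\cal D}(v,V,n_0)$ be the event that, for all
$n\ge n_0$, every connected set of weak sites that avoids $V$ and comes within
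distance $n$ of $v$ has size at most $(\log n)^2$. On $\T$ we require this only
for $n\le N$.

\begin{lemma}[regularity]\label{regular}
Suppose that the $\xi_i$ are i.i.d., as are the thresholds outside $V$, in both
cases with law $F$ conditioned to exceed $s$, where $F(s)\le\delta$. Then the
probabilities of ${\cal A}(n_0)$ and ${\cal D}(v,V,n_0)$ tend to $1$ as
$n_0\to\infty$, uniformly in $s$, $v$, $V$ and large $L$.
\end{lemma}

\begin{proof}
The event ${\cal A}(n_0)$ is decreasing, so it is enough to consider
$F(s)=\delta$. Then $x\PP(\xi_1\ge x)\le a-3\eps$ for $x\ge y$, and \eqref{gc}
applies. Each site outside $V$ is weak with probability at most $F(y)<p_c$. By
(P1), the second event fails with probability at most
$\sum_{n\ge n_0}(2n+1)^d\,Ce^{-c(\log n)^2}$. This bound also holds on $\T$,
because $(\log N)^2=o(L)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{runaway}]
Let $\Lambda$ be a large cube containing the origin. With positive probability,
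all thresholds in $\Lambda$ are less than $a(1+\frac1{2d})$. Condition on any
such values. As long as $\Lambda\not\subseteq I_k$, the perimeter of $I_k$ meets
$\Lambda$. Since $r(I_k)\ge\frac1{2d}$, we then have $\ell(I_k)<a$.

List the thresholds outside $\Lambda$ as $\xi_1,\xi_2,\dots$, in the order in
which their sites join the perimeter, breaking ties by a fixed rule. Each step
of the invasion depends only on $\Lambda$ and the values already listed, so the
$\xi_i$ are i.i.d.\ with law $F$. By Lemma \ref{regular}, if $\Lambda$ is large
then ${\cal A}(|\Lambda|)$ and ${\cal D}(0,\Lambda,|\Lambda|)$ both occur with
conditional probability at least $1/2$. Suppose they do, and let
$\Lambda\subseteq I_k$ and $n=|\ol{I_k}|$. The thresholds in $\partial I_k$ are
among $\xi_1,\dots,\xi_n$, and their sites are within distance $n$ of the
origin. Lemma \ref{load} with $E=\Lambda$ gives
$$n\,\ell(I_k)\le(a-2\eps)n+y\big(2dn^{1-1/d}+2d\big)(\log n)^2.$$
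Since $n\ge|\Lambda|$, this is less than $an$ if $\Lambda$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Say that an invasion {\em stalls} at the first $k$ for which $\ell(I_k)\ge a$.
Almost surely the inequality is then strict. Fix an integer $j\ge1$ and
$\eta>0$. Choose $M$ so that the invasion in $\Z^d$ stalls at a finite time
greater than $M$ with probability less than $\eta/j$. Let $n_0>M$ be large,
depending on $j$, $\eta$ and $M$.

Let $v_1,\dots,v_j$ be the fibres of smallest threshold, in increasing order,
and let $V=\{v_1,\dots,v_j\}$. Condition on their positions and thresholds. The
other thresholds are then i.i.d.\ with law $F$ conditioned to exceed $t_{v_j}$.
As $L\to\infty$, in probability $t_{v_j}\to a$ and the distances between the
$v_i$ tend to infinity. So the first $n_0$ steps of the invasions from the $v_i$
converge in total variation to those of $j$ independent invasions in $\Z^d$.

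Hence, except with probability $(1-\alpha)^j+\eta+o(1)$, there exists $J\le j$
with the following properties. The invasions from $v_1,\dots,v_{J-1}$ stall by
time $M$, at values of $\ell$ greater than $t_{v_j}$, and the invasion from
$v_J$ does not stall by time $n_0$. Up to the same error, $J$ is geometric with
parameter $\alpha$ and independent of $t_{v_1},\dots,t_{v_j}$.

A fibre with no broken neighbour needs a load greater than $a$. So on the above
event the quasi-static ordering breaks $v_1$, follows its invasion until it
stalls, then breaks $v_2$, and so on. It produces $J-1$ stalled holes, followed
by a hole of size $n_0$ containing $v_J$. From then on, call the hole containing
$v_J$ the {\em main hole}. Let $E$ consist of $V$, the stalled holes and their
perimeters. Then $|E|\le(2d+1)Mj$.

Consider the auxiliary ordering in which the minimization at each step is
restricted to fibres that lie in $V$ or have a broken neighbour. It agrees with
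the true ordering until the latter has a seed outside $V$. List the thresholds
outside $V$ in the order in which their sites first acquire a broken neighbour
in the auxiliary ordering. As before, this list is i.i.d.\ under the conditional
law, and we extend it to an infinite i.i.d.\ sequence. By Lemma \ref{regular},
at a further cost $\eta+o(1)$ we may assume that ${\cal A}(n_0)$ and all the
events ${\cal D}(v_i,V,n_0)$ occur.

We claim that every remaining step has load less than $a$, and breaks a fibre
adjacent to the main hole. Suppose this is so up to some time. Let $H\ne\T$ be
the main hole then, and let $n=|\ol H|\ge n_0$. Each fibre outside $E$ that has
joined the main hole was simple. Each fibre in $E$ brought with it only sites of
$E$. Hence Lemma \ref{load} applies. At most $n+|E|$ thresholds have been
listed, and the fibres in $V$ are weak, so
$$n\,\ell(H)\le(a-2\eps)(n+|E|)+y|E|+2dy(|E|+1)(\log n)^2<an,$$
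provided $n_0$ was chosen large enough. Thus the next step has load less than
$a$. An intact fibre outside $\partial H$ has no broken neighbour, or is
adjacent to a single stalled hole. In either case it needs a load greater than
$a$. This proves the claim.

It follows that $\nu=J$ and $S=t_{v_J}$. The variables $NF(t_{v_i})$ converge
jointly in law to the arrival times of a Poisson process of rate $1$. An arrival
time with an independent geometric index of parameter $\alpha$ is exponential
with rate $\alpha$. Since $\alpha>0$, letting $j\to\infty$ and $\eta\to0$
completes the proof.
\end{proof}

\section{High Dimensions}

For Theorem \ref{high} we need to know that few sites miss $\ol{G_p}$, and that
small holes add little load. The first estimate uses the second moment argument
for oriented percolation in \cite{CD}.

\begin{lemma}[uncovered sites]\label{cover}
There is an absolute constant $c>0$ such that $1-\theta(p)/p\le2e^{-cpd}$ for
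all $d\ge2$ and $p\in(0,1]$.
\end{lemma}

\begin{proof}
Consider two independent walks from the origin of $\Z^m$, where $m\ge4$, with
steps uniform on $e_1,\dots,e_m$. They meet at time $n$ with probability at most
$\mu_n$, the largest atom of the $n$-step distribution. The sequence $\mu_n$ is
non-increasing. It equals $n!/m^n$ for $n\le m$, and Stirling's formula gives
$\mu_{im}\le e\sqrt{im}\,(2\pi i)^{-m/2}$. Hence $\sum_{n\ge1}\mu_n\le C/m$ for
an absolute constant $C\ge2$.

Take $m=\lceil2C/p\rceil$. The number $Y$ of meetings after time $0$ satisfies
$\PP(Y\ge k)\le(p/2)^k$, so $\EE p^{-Y}\le2$. Apply the second moment method to
the number of oriented paths of length $n$ from the origin whose other sites are
$p$-open, and let $n\to\infty$. This shows that an infinite such path exists
with probability at least $1/2$. Disjoint groups of $m$ coordinates give
$\lfloor d/m\rfloor$ independent trials in $\Z^d$. Therefore
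$1-\theta(p)/p\le2^{-\lfloor d/m\rfloor}$.
\end{proof}

\begin{lemma}[small holes]\label{small}
For finite non-empty $H\subset\Z^d$ we have $|H|/|\ol H|\le d^{-1}\log|\ol H|$.
\end{lemma}

\begin{proof}
Let $n=|\ol H|$, and let $n_i$ be the size of the projection of $\ol H$ along
$e_i$. At least $d|H|$ edges have both ends in $\ol H$, and at most $n-n_i$ of
them are parallel to $e_i$. The Loomis--Whitney and arithmetic-geometric mean
inequalities give $\sum_in_i\ge dn^{1-1/d}$. So
$d|H|\le dn(1-n^{-1/d})\le n\log n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{high}]
Fix $x$ with $g(x)=\sigma_D$. Let $d$ be large, and put
$$\gamma=d^{1/(1+\rho)},\qquad y=\frac{x}{9\gamma},\qquad p=F(y).$$
By \eqref{poly}, $pd\ge c\gamma$, where $c$ denotes positive constants depending
only on $F$. Lemma \ref{cover} shows that $\theta(p/2)>0$, so $p>p_c$, and that
$\eta:=1-\theta(p)/p\le2e^{-c\gamma}$. Let $G=G_p$ and $D=\T\setminus\ol G$. By
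Lemma \ref{giant}(ii), whp $|D|=(\eta+o(1))N$.

For the upper bound we may assume that $S>y$, since $y<\sigma_D$. Just before a
step with $\ell_k=S$, all $p$-open fibres are broken, so some hole $H$ contains
$G$. Put $u=S(1+r(H))$. By \eqref{least} and \eqref{gc}, whp
$$S\,(N-|D|)\le S\,|\ol H|=u\,|\partial H|\le u\,\#\{z:t_z\ge u\}
\le(\sigma_D+o(1))N.$$
Thus $S\le\sigma_D/(1-\eta)+o(1)$.

For the lower bound we may assume that $S<x$. Call a fibre {\em strong} if its
threshold exceeds $x$. Then no strong fibre is a seed. Call a hole {\em large}
if it has at least $e^\gamma$ sites. For large $L$, any other hole can be
identified, together with its perimeter, with a subset of $\Z^d$. By Lemma
\ref{small} it has $|H|/|\ol H|\le2\gamma/d\le1/2$, and hence
$r(H)\le4\gamma/d$.

Call a fibre {\em exceptional} if it has a neighbour in $D$, or if it is
adjacent to two large holes when it breaks. The large holes that contain no
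earlier large hole are disjoint, so there are at most $e^{-\gamma}N$ of them.
Consequently at most $e^{-\gamma}N$ steps merge large holes, and at most
$2d|D|+e^{-\gamma}N$ fibres are exceptional.

Let $z=z_k$ be the first strong fibre to break that is not exceptional. Whp it
exists. Let $H$ be a largest hole adjacent to it. Its load factor is at most
$$1+r(H)+2d\cdot4\gamma/d\le9\gamma\big(1+r(H)\big).$$
So by \eqref{least}, all thresholds in $\partial H$ exceed $y$. Every neighbour
of $z$ lies in $\ol G$, so \eqref{absorb} gives $H\supseteq G$. Any hole
adjacent to $z$ then meets $\ol G\subseteq\ol H$, and must equal $H$. Thus $z$
is simple. Moreover, $\partial H$ contains every strong fibre that is neither
exceptional nor in $D$. Hence whp
$$S\ge\ell_k\ge x\,\frac{|\partial H|}{N}
\ge x\Big(1-F(x)-(2d+1)\eta-e^{-\gamma}-o(1)\Big).$$
Both bounds are within $e^{-c\gamma}$ of $\sigma_D$, after reducing $c$.
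\end{proof}

\section{Worst Ordering}

We now prove Theorem \ref{worst}, whose hypotheses are in force throughout this
section. Put $f=-\log F$ and $\phi(u)=(d!\,u)^{1/d}/(2d)$. Then $f$ is
non-increasing, $\sigma\phi(u)=\phi(\sigma^du)$, and a change of variables gives
$$\lambda=\int_0^\infty f\big(\phi(u)\big)\,du\in(0,\infty).$$
Call an ordering {\bf $\sigma$-admissible} if $\ell_k\le\sigma$ for all $k$. The
theorem is immediate from the next two results, in which $\sigma=\sigma(L)$ is
defined by $\sigma^d\log N=\mu$ for a constant $\mu>0$.

\begin{prop}[nucleation]\label{nucleate}
If $\mu>\lambda$ then whp some ordering is $\sigma$-admissible.
\end{prop}

\begin{prop}[stability]\label{stable}
If $\mu<\lambda$ then whp no ordering is $\sigma$-admissible.
\end{prop}

The function $\phi$ enters through the following lemma.

\begin{lemma}[isoperimetry]\label{iso}
There are connected sets $W_1\subset W_2\subset\cdots$ in $\Z^d$, with
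$|W_n|=n$, which include all $\ell^1$ balls about the origin and satisfy
$$\max_{|H|=n}r(H)=r(W_n)=(1+o(1))\,\phi(n)\qquad\text{as }n\to\infty.$$
\end{lemma}

\begin{proof}
Wang and Wang \cite{WW} give an enumeration of $\Z^d$, in order of
non-decreasing $\ell^1$ norm, whose initial segments $W_n$ have the smallest
perimeter among sets of their size. Deleting a site $z$ with largest first
coordinate from a set removes $z+e_1$ from its perimeter and adds at most $z$.
So $|\partial W_n|$ is non-decreasing in $n$, and it suffices to check the
asymptotics for balls. The ball of radius $k$ has size asymptotic to
$(2k)^d/d!$, and its ratio $r$ is asymptotic to $k/d=\phi((2k)^d/d!)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nucleate}]
Choose $\eps,\delta>0$ with $(1+\eps)^d\lambda/\mu<1-d\delta$. Let
$R=\lceil N^\delta\rceil$. The torus contains $N^{1-d\delta-o(1)}$ disjoint
$\ell^1$ balls of radius $R$. Call such a ball a {\em nucleus} if its fibres can
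be broken in the order given by Lemma \ref{iso}, starting from the intact
bundle, with all loads at most $\sigma$.

For all $n$ beyond some $n_0$ we have $1+r(W_n)\ge\phi(n+1)/(1+\eps)$. So the
probability $P$ that a given ball is a nucleus satisfies
$$-\log P\le n_0f(\sigma)+\int_0^\infty f\Big(\frac{\sigma\phi(u)}{1+\eps}\Big)du
=\big((1+\eps)^d\lambda+o(1)\big)\sigma^{-d},$$
where we used \eqref{poly} to bound $f(\sigma)$. Since
$\sigma^{-d}=\mu^{-1}\log N$ and the balls are independent, whp there is a
nucleus.

Break a nucleus first, and then the remaining fibres in order of distance from
its centre. While those at distance $k>R$ are being broken, there is a single
hole, with at least $ck^d$ sites and perimeter at most $Ck^{d-1}$. Here $c,C$
depend only on $d$. So each of these fibres has load factor at least $cR/C$.
Since all moments are finite, whp every threshold is at most
$N^{\delta/2}=o(\sigma R)$. The ordering is therefore $\sigma$-admissible.
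\end{proof}

For the converse we must count the ways in which a hole can grow. Given
$\delta\in(0,1)$, call a fibre {\bf frail} if its threshold is at most
$\sigma(1+2d/\delta)$.

\begin{lemma}[compact growth]\label{compact}
Let $H$ be a hole arising in a $\sigma$-admissible ordering, and let $H_j$
consist of the first $j$ of its fibres to break. Suppose that $|H|\le2dn$, and
that $H$ has at most $\delta n$ frail fibres. Then $H$ has at most $\delta n$
junctions, and $|\partial H_j|\le6d\delta n$ for all $j\le|H|$.
\end{lemma}

\begin{proof}
The components of each $H_j$ are holes. Seeds are frail, so $H$ has at most
$\delta n$ seeds, and hence at most $\delta n$ junctions.

Call a hole {\em thick} if its ratio $r$ is at least $1/\delta$. Among the thick
components of $H_1,\dots,H_j$, consider the maximal ones. They are disjoint and
each contains a seed, so there are at most $\delta n$ of them. Their perimeters
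have total size at most $\delta|H|$.

Let $z\in H_j$ lie in none of them. If $z$ is not frail, then it was adjacent to
a thick hole $H'$ when it broke. Every hole strictly containing $H'$ contains
$z$. So $H'$ is one of the maximal thick holes, and $z$ is the first fibre of
$\partial H'$ to break. Thus at most $2\delta n$ sites of $H_j$ lie outside the
maximal thick holes, and
$|\partial H_j|\le\delta|H|+2d\cdot2\delta n\le6d\delta n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{stable}]
Choose $\eps,h>0$ and an integer $m$ such that, with $s_i=(1+\eps)\phi(ih)$,
$$\lambda':=h\sum_{i=1}^mf(s_i)>\mu.$$
Let $b=\lceil h\sigma^{-d}\rceil$ and $n=mb$, so that $n$ is of order $\log N$.
Let $\delta<1/m$ be a small constant.

There are at most $NC^n$ connected sets of size at most $2dn$, where $C=C(d)$.
The probability that one of them has more than $\delta n$ frail fibres is at
most
$$N\,C^n\,2^{2dn}\,F\big(\sigma(1+2d/\delta)\big)^{\delta n}.$$
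This tends to $0$, since $\sigma\to0$. We may therefore assume that none does.

Given a $\sigma$-admissible ordering, let $H$ be its first hole with at least
$n$ sites. Then $|H|\le2dn$, and Lemma \ref{compact} applies. Define the
{\em record} of the ordering to consist of $H$, the sets
$H_b,H_{2b},\dots,H_{mb}$, and the set of junctions in $H$.

We count the possible records. In site percolation of density $1-\delta$, each
possible $H$ containing a given site is the cluster of that site with
probability at least $(1-\delta)^{2dn}\delta^{6d\delta n}$. So there are at most
$N(1-\delta)^{-2dn}\delta^{-6d\delta n}$ choices of $H$. Since $H$ is connected,
$H_{ib}$ is determined up to complementation in $H$ by the edges joining it to
$H\setminus H_{ib}$. These are at most $12d^2\delta n$ among at most $2d^2n$
edges. The junctions are at most $\delta n$ among at most $2dn$ sites. In all,
there are at most $2^mNe^{\psi(\delta)n}$ records, where $\psi(\delta)\to0$ as
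$\delta\to0$ for fixed $d$ and $m$.

Now fix a record, and put $H_0=\emptyset$. A fibre
$z\in H_{ib}\setminus H_{(i-1)b}$ that is not a junction is adjacent, when it
breaks, to at most one hole, of size less than $ib$. Since $n=o(L)$, Lemma
\ref{iso} applies to this hole. For large $L$ it gives
$$t_z\le\sigma\Big(1+\max_{j\le ib}r(W_j)\Big)\le s_i.$$
For each $i$ the record specifies at least $b-\delta n=(1-\delta m)b$ such
fibres. So the probability that it is the record of some $\sigma$-admissible
ordering is at most
$$\prod_{i=1}^mF(s_i)^{(1-\delta m)b}
\le\exp\big[-(1-\delta m)\lambda'\sigma^{-d}\big].$$
Summing over records, and using $N=\exp[\mu\sigma^{-d}]$, gives the bound
$$\exp\Big[\big(\mu+mh\,\psi(\delta)-(1-\delta m)\lambda'+o(1)\big)\sigma^{-d}\Big].$$
For $\delta$ small enough this tends to $0$.
\end{proof}

\section*{Open Problems}

\begin{enumerate}
\item When $a<\sigma_*$, does $S$ converge in probability to a constant?
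\item Describe the critical case $a=\sigma_*$. For uniform thresholds, does
$\nu$ grow like a power of $N$?
\item Suppose that all overloaded fibres break simultaneously at each step. Is
the strength then asymptotic to $(\lambda/\log N)^{1/d}$?
\item Can the error in Theorem \ref{high} be reduced to $e^{-cd}$?
\end{enumerate}

\end{document}
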